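# On the self-excited disruption of bounded three-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can an arbitrarily small uncertainty of position destroy a three-body system that would otherwise stay bounded for ever? Liao and Li simulated one symmetric system of three equal masses with position noise of size $\sigma\approx10^{-60}$. They saw exponential growth up to a critical time, algebraic growth afterwards, disruption in about 25% of the samples, and statistics that changed with $\sigma$. We prove these effects in the limit $\sigma\to0$ for a family of bounded, collision-free orbits with the same masses, initial positions and symmetry. The symmetry breaks almost surely at time $\lambda^{-1}\ln(1/\sigma)+O(1)$, and the subsequent motion has a limit law that is periodic in $\ln\sigma$. The probability of disruption stays bounded away from zero, and its average over $\ln\sigma$ is arbitrarily close to 1 for suitable members of the family. The escaping body recedes linearly in time, and we determine how its speed depends on $\sigma$. When the bodies start from rest, the probability of disruption tends to 1, and the limit of prediction time is $\pi/\sqrt{10}$ however small $\sigma$ is. The proofs use no computer.

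## 1 Introduction

Instability magnifies small errors, but it need not change the fate of a system. When does a vanishing uncertainty decide whether three bodies stay together, and does the outcome remember how small that uncertainty was?

Liao and Li [1] studied this with 10000 high-precision simulations of a symmetric three-body orbit. The noise grew exponentially until $T^*\approx810$. The symmetry then broke, and about a quarter of the samples had disrupted by $t=1000$. Tripling the noise changed the statistics. They called these effects *self-excited*. Later simulations found amplification from the Planck length to the size of the system in up to 5% of black-hole triples without angular momentum [2], and in about 30% of virialised ones [3]. Such experiments cover finitely many noise levels and finite times.

The closest mathematical work concerns triple collision. McGehee [4] showed that a close triple approach on a line can eject a body at arbitrarily high speed, unless a certain saddle connection exists. Simó [5] located the masses with such connections numerically. Waldvogel [6] described ejection after a close approach by matched asymptotics, and Moeckel [7] constructed chaotic motions at small angular momentum. Martínez, Samà and Simó [8] obtained the asymptotics of the Floquet multipliers of very eccentric Euler orbits under a nondegeneracy condition; see also Hu and Ou [9]. We use McGehee's mechanism and scaled variables like those of [8, 9].

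For noisy dynamical systems in general, logarithmic exit times go back to Kifer [10]. Exit laws periodic in $\ln\sigma$ are known as Day's "cycling" [11]. Grotto and Viviani [12] recently found the zero-noise law of three collapsing vortices. We know of no earlier proof that vanishing noise disrupts a bounded, collision-free three-body orbit with probability close to one.

Consider three unit masses in $\mathbb R^3$, with gravitational constant 1. In the coordinates $\mathbf x=(\mathbf r_3-\mathbf r_1)/2$ and $\mathbf y=\mathbf r_2-(\mathbf r_1+\mathbf r_3)/2$, Newton's equations are
$$
\ddot{\mathbf x}=-\frac{\mathbf x}{4|\mathbf x|^3}-\frac12\left[\frac{\mathbf x+\mathbf y}{|\mathbf x+\mathbf y|^3}+\frac{\mathbf x-\mathbf y}{|\mathbf x-\mathbf y|^3}\right],\qquad
\ddot{\mathbf y}=\frac32\left[\frac{\mathbf x-\mathbf y}{|\mathbf x-\mathbf y|^3}-\frac{\mathbf x+\mathbf y}{|\mathbf x+\mathbf y|^3}\right].\tag{1}
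$$
Binary collisions are continued by the usual regularization, under which solutions depend continuously on their initial data. With nonzero angular momentum there is no triple collision, and solutions exist for all time [13].

A solution is *symmetric* if $\mathbf y$ stays on a fixed axis and $\mathbf x$ stays perpendicular to it. The orbit in [1] is symmetric. We keep its initial positions and take
$$
\mathbf r_1=(0,0,-1),\quad \mathbf r_2=0,\quad \mathbf r_3=(0,0,1),\qquad
\dot{\mathbf r}_1=(0,-\varepsilon,0),\quad \dot{\mathbf r}_2=0,\quad \dot{\mathbf r}_3=(0,\varepsilon,0).\tag{2}
$$
Then $\mathbf y\equiv0$ and $\ddot{\mathbf x}=-\mu\mathbf x/|\mathbf x|^3$, where $\mu=5/4$. For small $\varepsilon>0$ this *reference solution* is Euler's periodic orbit. Its apocentre distance is 1, its pericentre distance is of order $\varepsilon^2$, and its period $P$ is close to $2\pi/\sqrt{10}$. For $\varepsilon=0$ it ends in triple collision at $t_c=\pi/\sqrt{10}$.

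As in [1], a *sample* has exact initial velocities and initial positions $\mathbf r_i+\sigma\xi_i$, where the $\xi_i$ are independent standard Gaussian vectors. We use the same $\xi$ for all $\sigma$.

A solution *disrupts*, with *escaper* $k$ and *escape velocity* $V$, if $\dot{\mathbf r}_k\to V\ne0$ while the other two bodies stay a bounded distance apart. Let $\Pi(\sigma)$ be the probability that the sample disrupts with escaper 1 or 3. By symmetry these two escapers are equally likely. The *asymmetry* $\mathcal A$ is $\big||\mathbf r_1-\mathbf r_2|-|\mathbf r_3-\mathbf r_2|\big|$ divided by the perimeter of the triangle. It vanishes on symmetric solutions.

## 2 Results and discussions

Put
$$
\kappa=\sqrt{237/5},\qquad a_-=\frac{\kappa+1}4\approx1.971,\qquad a_+=\frac{\kappa-1}4\approx1.471 .
$$

**Theorem 1.** *There are constants $\varepsilon_0,c_0,c,C>0$ with the following property. For $0<\varepsilon<\varepsilon_0$ there are a number $\Lambda>1$ and a nondegenerate centred Gaussian variable $Z$, linear in $\xi$, such that (a)–(e) hold. Here $\lambda=(\ln\Lambda)/P$, $T^*=\lambda^{-1}\ln(1/\sigma)$, and $\ln\Lambda\sim\kappa\ln(1/\varepsilon)$ as $\varepsilon\to0$.*

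*(a) Exponential growth and symmetry breaking. Almost surely, as $t\to\infty$ and $T^*-t\to\infty$, the state of the sample differs from the reference state by*
$$\sigma Ze^{\lambda t}\,(h(t)+o(1)),$$
*where $h$ is $P$-periodic and nowhere zero. Almost surely, $\mathcal A$ first reaches $c_0$ at time $T^*+O(1)$ as $\sigma\to0$.*

*(b) Limit law. There are solutions $\Gamma_s$, $s\in\mathbb R$, with $\Gamma_{\Lambda s}(t)=\Gamma_s(t+P)$ and the following property. If $\sigma=\vartheta\Lambda^{-n}$ and $n\to\infty$, the positions of the sample at time $nP+t$ converge almost surely to $\Gamma_{\vartheta Z}(t)$, locally uniformly in $t$. Different $\vartheta\in[1,\Lambda)$ give different laws, even up to a shift of time.*

*(c) Disruption.*
$$
\liminf_{\sigma\to0}\Pi(\sigma)\ge c,\qquad
\liminf_{N\to\infty}\frac1N\int_0^N\Pi(e^{-l})\,dl\ \ge\ 1-\frac{C}{\ln(1/\varepsilon)}.\tag{3}
$$

*(d) Linear growth. Write $V(s)$ for the escape velocity of $\Gamma_s$. If $\Gamma_{\vartheta Z}$ disrupts with escaper $k$, then so does the sample in (b) for all large $n$. Its escape velocity $V_n$ tends to $V(\vartheta Z)$, and $\mathbf r_k(nP+t)=tV_n+O(\ln t)$ as $t\to\infty$, uniformly in large $n$.*

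*(e) Dependence on the noise level. Fix $K>1$ and draw $\ln s$ uniformly from $[0,\ln\Lambda)$. As $\varepsilon\to0$, the probability that $\Gamma_s$ and $\Gamma_{Ks}$ both disrupt tends to 1, and $|V(Ks)|/|V(s)|$ converges in law to*
$$
K^{-1/(2a_-)}\ \text{ with probability }\ \frac{a_-}{a_-+a_+},\qquad
K^{1/(2a_+)}\ \text{ with probability }\ \frac{a_+}{a_-+a_+}.
$$

By (3), for any $\eta>0$ we can choose $\varepsilon$ so that $\Pi(\sigma)>1-\eta$ outside a set of $\sigma$ of upper logarithmic density less than $\eta$. By (b), the dependence on $\sigma$ suspected in [1] does not fade as $\sigma\to0$. By (e), for small $\varepsilon$, tripling $\sigma$ multiplies the escape speed by about $0.757$ on 57% of the logarithmic scale, and by about $1.453$ on the remaining 43%.

The reference orbit need not be periodic, and Body 2 may move along its axis, as it does in [1].

**Theorem 2.** *There are arbitrarily small $\varepsilon>0$ with the following property. Take any symmetric initial state sufficiently close to (2), with the same axis, energy and angular momentum. Its solution is bounded and collision-free for all time. With this solution as reference, (3) holds, and almost surely $\mathcal A$ first reaches $c_0$ at a time of order $\ln(1/\sigma)$.*

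At the end of the family, reducing the noise no longer postpones the loss of predictability.

**Theorem 3.** *Let $\varepsilon=0$ and $\beta=1/(2a_-)\approx0.254$. Let $Z_0$ be the third component of $\xi_2-(\xi_1+\xi_3)/2$. Almost surely, the sample disrupts for all small $\sigma$. The escaper $k$ is Body 1 or Body 3, as decided by the sign of $Z_0$. For $t<t_c$ the sample converges to the reference solution, while*
$$
\sigma^\beta|\mathbf r_k(t)|\longrightarrow c_*|Z_0|^{-\beta}(t-t_c)\qquad(t>t_c),
$$
*where $c_*>0$ is a constant.*

The idea of the proofs is as follows. Measured in its own dynamical time, the reference orbit spends almost all of each revolution close to self-similar contraction or self-similar expansion. We show that a symmetry-breaking deviation which matures in either phase ejects a body (Lemmas 1 and 2). We then show that this deviation dominates all others and survives the passages between the phases (Lemmas 3 and 4).

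### 2.1 A criterion for disruption

Let $H$ be the energy. For $\{i,j,k\}=\{1,2,3\}$ put $\mathbf u=\mathbf r_i-\mathbf r_j$, $\mathbf D=\mathbf r_k-(\mathbf r_i+\mathbf r_j)/2$ and $D=|\mathbf D|$. Let $\mathcal E$ be the set of states whose solution, at some collision-free time $t\ge0$ and for some $k$, satisfies
$$
|\mathbf u|<D,\qquad \dot D>0,\qquad D\dot D^2>100,\qquad \dot D^2>10H.\tag{4}
$$
The following criterion is of a classical type [14].

**Lemma 1.** *The set $\mathcal E$ is open, and all its states disrupt. On $\mathcal E$ the escaper is locally constant, $V$ is continuous, and $\mathbf r_k(t)=tV+O(\ln t)$ locally uniformly. Every disrupting state with $H\le0$ lies in $\mathcal E$.*

*Proof.* Let $D_0,\dot D_0$ be the values at a time when (4) holds. While $|\mathbf u|\le D$, Body $k$ is at least $D/2$ from the other two, so $|\ddot{\mathbf D}|\le12/D^2$. Hence $\dot D^2\ge\dot D_0^2-24/D_0\ge0.76\,\dot D_0^2$. Conservation of energy gives
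$$
\frac1{|\mathbf u|}\ge\frac{\dot D^2}3-\frac4D-H\ge0.11\,\dot D_0^2>\frac{11}{D_0}.
$$
So $|\mathbf u|<D$ persists for ever, $\mathbf u$ is bounded, and $D$ grows at least linearly. Therefore $\dot{\mathbf D}$ converges at rate $O(1/t)$, locally uniformly in the state. Since (4) is an open condition and $\dot{\mathbf r}_k=\frac23\dot{\mathbf D}$, the claims about $\mathcal E$ follow. A disrupting solution with $H\le0$ eventually satisfies (4). ∎

### 2.2 Collinear motion with zero energy

On a line, with Body 2 in the middle, let $I$ be the moment of inertia and write
$$x=\sqrt{I/2}\,\cos\varphi,\qquad y=\sqrt{3I/2}\,\sin\varphi,\qquad |\varphi|\le\pi/6.$$
The force function is $U=5f(\varphi)/\sqrt{2I}$, where
$$
f(\varphi)=\frac{5-8\sin^2\varphi}{5\cos\varphi\,(1-4\sin^2\varphi)}\ge1 .
$$
Put $\nu=\dot I/\big(2(50I)^{1/4}\big)$. Up to scaling, the zero-energy flow is the flow on McGehee's collision manifold. We use the following facts from [4].

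- The only rest points are the two saddles $\varphi=0$, $\nu=\pm1$. They represent self-similar expansion and contraction.
- On every other orbit $\nu$ increases, and $|d\nu/d\varphi|=\frac12\sqrt{f-\nu^2}$.
- An orbit that does not tend to a rest point has $\nu\to+\infty$.

**Lemma 2.** *Every zero-energy collinear solution on an unstable branch of either saddle lies in $\mathcal E$, with escaper 1 or 3.*

*Proof.* Suppose first that $\nu\to\infty$. Since $f\ge\nu^2$, the closest pair satisfies $|\mathbf u|=O(\sqrt I/\nu^2)$. This pair contains Body 2. Also $|\dot{\mathbf u}|^2\le4U\le12/|\mathbf u|$. Differentiating $I=|\mathbf u|^2/2+2D^2/3$ now gives $\dot D>0$ and $D\dot D^2\asymp\nu^2$. So (4) eventually holds.

It remains to exclude a connection from $\nu=-1$ to $\nu=1$. Suppose there is one. Along it $|\nu|<1$, so $\varphi$ reverses direction only at the binary collisions $\varphi=\pm\pi/6$. We can therefore parametrize it by an increasing variable $\chi\in(0,j\pi)$, with $j$ an integer and $\sin\chi=\pm2\sin\varphi$. With $\rho=-\nu$ and $S=\sin^2\chi$,
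$$
\frac{d\rho}{d\chi}=-\frac14\sqrt{A-\rho^2B},\qquad
A=\frac{1-2S/5}{(1-S/4)^{3/2}},\qquad B=\frac{1-S}{1-S/4}.\tag{5}
$$
All Taylor coefficients of $A$ after the first are negative, and $A>0.92$ at $S=1$. Hence
$$
1-0.08S\le A\le1-\frac S{40}-\frac{S^2}{32}-\frac{S^3}{80},\qquad 1-S\le B\le1-\frac{3S}4.\tag{6}
$$
In particular $|d\rho/d\chi|\le1/4$, so $j\pi\ge8$. We claim that the unique zero $\chi_0$ of $\rho$ satisfies
$$
3\pi/2<\chi_0<2\pi.\tag{7}
$$

*Lower bound.* The orbit leaves the saddle along an eigenvector, so $\rho=1-q\chi^2+o(\chi^2)$. By (5), $64q^2=2q+29/40$, which gives $q<1/8$. Thus initially $\rho>\rho_0:=(3+\cos\chi)/4$. On $(0,\pi/2]$,
$$
A-\rho_0^2B-S=A-1+\frac{3\cos^2\chi\,(1-\cos\chi)^2}{4(3+\cos^2\chi)}\le A-1+\frac{S^2}{16}<0,
$$
where the last step uses (6) and $4-5S+2S^2>0$. So $\rho$ cannot reach $\rho_0$ from above, and $\rho(\pi/2)>3/4$.

Next let $\chi=\pi+\theta$ with $|\theta|\le\pi/2$. Then $\rho\ge m-\theta/4$, where $m=3/4-\pi/8$. Since $m-\theta/4>-0.036$, we have $\rho^2\ge(m-\theta/4)^2-0.0013$. Averaging over this interval and using (6),
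$$
\langle A\rangle<0.972,\qquad
\langle\rho^2B\rangle\ge\frac{m^2}2+\frac1{16}\Big(\frac{\pi^2}{24}-\frac14\Big)-0.00065>0.073 .
$$
By the Cauchy–Schwarz inequality, $\rho$ drops by at most $\frac\pi4\sqrt{0.899}<0.745$ on the interval. Hence $\rho(3\pi/2)>0$.

*Upper bound.* By (6), $A-\rho^2B\ge A-B\ge0.64S$, so $\rho(\pi/2)\le0.8$. Also $A-\rho^2B\ge0.92(1-\rho^2)$, so $\arccos\rho$ increases at rate at least $0.23$. Hence $\arccos\rho(2\pi)\ge0.64+0.23\cdot3\pi/2>\pi/2$. This proves (7).

The time-reversed orbit is also a connection, so (7) holds for $j\pi-\chi_0$ as well. Adding the two estimates gives $3<j<4$, a contradiction. ∎

### 2.3 The dominant direction

Fix a symmetric reference solution. Let $r$ be the length of its vector $\mathbf x$, and let $\mathcal R$ be the rotation about the axis that follows this vector. Introduce the time $d\tau=\sqrt\mu\,r^{-3/2}dt$, with derivatives denoted by primes. Put $v=r'/r$, and let $w\ge0$ be the angular velocity of $\mathcal R$ in this time.

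The *scaled state* of any solution is $z=(Q,W)\in\mathbb R^{12}$, where
$$Q=\mathcal R^{-1}(\mathbf x,\mathbf y)/r,\qquad W=\sqrt{r/\mu}\;\mathcal R^{-1}(\dot{\mathbf x},\dot{\mathbf y}).$$
If $F$ is the right-hand side of (1) and $J$ generates the rotation, then
$$
Q'=W-vQ-wJQ,\qquad W'=\tfrac12vW-wJW+F(Q)/\mu.\tag{8}
$$
Undoing the scaling preserves $\mathcal E$ and the escaper, and it multiplies escape speeds by $r^{-1/2}$.

The scaled state $b$ of the reference solution determines $v$ and $w$. It therefore follows an autonomous flow $b\mapsto b_\tau$. Let $\Phi_b(\tau)$ be the propagator of the linearization of (8) along $b_\tau$.

When $\mathbf y\equiv0$, we have $b=(v,w)$ and
$$
v'=\tfrac12v^2+w^2-1,\qquad w'=-\tfrac12vw.
$$
An orbit of eccentricity $e$ lies on the curve $w^2(2-v^2-w^2)=1-e^2$. As $\varepsilon\to0$, the orbit (2) approaches a cycle $\mathcal C$. This cycle consists of the rest points $b_\pm=(\pm\sqrt2,0)$, the semicircle $v^2+w^2=2$ from $b_-$ to $b_+$, and the diameter $w=0$ from $b_+$ to $b_-$.

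**Lemma 3.** *Let $\mathcal K$ be the set of scaled symmetric states whose whole orbit stays in a sufficiently small compact neighbourhood of $\mathcal C$. On $\mathcal K$ there are continuous vectors $e_b$, linear forms $\ell_b$ with $\ell_b(e_b)=1$, and rates $\alpha(b)>0$ with the following properties. With $g_b(\tau)=\exp\int_0^\tau\alpha(b_u)\,du$, and for some $\delta>0$,*
$$
\Phi_b(\tau)e_b=g_b(\tau)e_{b_\tau},\qquad
\|\Phi_b(\tau)-g_b(\tau)\,e_{b_\tau}\ell_b\|\le Ce^{-\delta\tau}g_b(\tau)\quad(\tau\ge0).\tag{9}
$$
*Moreover $\alpha(b_\pm)=\sqrt2\,a_\pm$. For $b$ near $(v,w)=(0,0)$, the form $\ell_b$ does not vanish on perturbations of position alone.*

*Proof.* Along $\mathbf y\equiv0$, the variations of $\mathbf x$ and $\mathbf y$ decouple. In the radial, tangential and axial directions, their accelerations are $\mu r^{-3}\operatorname{diag}(2,-1,-1)$ and $\frac{12}5\mu r^{-3}\operatorname{diag}(2,-1,-1)$ times the respective variations. Let $X,Y$ be the scaled radial and tangential variations of $\mathbf y$. Then (8) gives
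$$
X''+\tfrac12vX'-2wY'=\tfrac{29}5X,\qquad Y''+\tfrac12vY'+2wX'=-\tfrac75Y.\tag{10}
$$

*Rest points.* At $b_\pm$, the twelve eigenvalues are the roots of $p^2\pm p/\sqrt2=m+1$, where $m$ runs through the six diagonal entries $2,-1,-1,\frac{24}5,-\frac{12}5,-\frac{12}5$. The largest is $\sqrt2\,a_\pm$. It is simple, exceeds the real parts of all the others, and belongs to $X$.

On each connecting orbit the coefficients converge exponentially at both ends, so Levinson's theorem applies [15, Ch. 3]. It gives a line $E$ of solutions with the top exponent as $\tau\to-\infty$. It also gives a hyperplane $G$ of solutions that grow more slowly than the top exponent as $\tau\to+\infty$. We show that $E\not\subset G$, and that a solution in $E$ with $X>0$ near $-\infty$ has $X>0$ near $+\infty$.

*The diameter.* Here $w=0$, and the quadrant $X>0$, $X'\ge0$ is forward invariant. Solutions of the $X$-equation that belong to $G$ tend to zero, so none of them meets this quadrant. The line $E$ does meet it. So does the pure position perturbation $X=1$, $X'=0$ at $v=0$.

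*The semicircle.* Here $v'=w^2/2$, and we take $v(0)=0$. Put
$$p=X'/X,\qquad \eta=-Y/(wX),\qquad \psi=2+Y'/(wX).$$
Equations (10) become
$$
p'=5.8-\tfrac12vp-p^2-2w^2(2-\psi),\qquad
\eta'=2-\psi-(p-\tfrac12v)\eta,\qquad
\psi'=1.4\eta-p\psi .
$$
For $\tau\le0$, the quantity $\omega=\psi+1.4|v|\eta$ satisfies $\omega'=1.4|v|(2-\psi)-p\omega$.

The variables $(X,X',\eta X,\psi X)$ obey a linear system whose limit at $-\infty$ has the simple top eigenvalue $\sqrt2\,a_-$. The corresponding solution spans $E$. Along it, $(p,\eta,\psi,\omega)$ tends to approximately $(2.788,\,0.500,\,0.251,\,1.242)$ as $\tau\to-\infty$. So it starts in the region
$$
1.95|v|<p<2.8,\qquad \eta>0.15,\qquad \psi>0.07,\qquad \omega<1.44 .
$$
It cannot leave this region at any $\tau<0$, because on the five faces we have, using $v^2+w^2=2$,
$$
\begin{aligned}
p=2.8:&\quad p'\le5.8+1.4\sqrt2-7.84<0,\\
p=1.95|v|:&\quad (p-1.95|v|)'=0.0725v^2+(2\psi-0.125)w^2>0,\\
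\eta=0.15:&\quad \eta'\ge2-1.44-0.15\,(2.8+0.71)>0,\\
\psi=0.07:&\quad \psi'\ge0.21-0.196>0,\\
\omega=1.44:&\quad \omega'\le(2.8-1.95\cdot1.44)|v|<0 .
\end{aligned}
$$
Since $p$ stays bounded, $X$ stays positive up to $\tau=0$.

Now $(\tilde X,\tilde Y)(\tau)=(X(-\tau),-Y(-\tau))$ also solves (10), and it decays like $e^{-\sqrt2a_-\tau}$ as $\tau\to+\infty$. The symplectic product of the two solutions is constant. Up to a positive factor it is $\sqrt r\,(\delta\tilde Q\cdot\delta W-\delta Q\cdot\delta\tilde W)$, which at $\tau=0$ equals
$$
2\sqrt r\,(XX'-YY'-2wXY)=2\sqrt r\,X^2(p+w^2\eta\psi)>0 .
$$
Since $\sqrt r\asymp e^{\tau/\sqrt2}$ and $a_--\frac12=a_+$, the original solution grows at least like $e^{\sqrt2a_+\tau}$. Hence $E\not\subset G$. The positive sign of the product shows that $X>0$ near $+\infty$.

*Conclusion.* Since $E\not\subset G$, both $E$ and $G$ converge to the corresponding spectral subspaces at both ends of each connecting orbit. So $E\oplus G$ is a continuous invariant splitting over $\mathcal C$, and the sign of $X$ orients $E$. Each orbit in $\mathcal C$ spends only a bounded time away from $b_\pm$. Therefore $E$ is uniformly expanded and uniformly dominates $G$.

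By the cone criterion, such a splitting extends continuously to the maximal invariant set in a small neighbourhood [16, App. B]. Take for $\ell_b$ a form with kernel $G_b$. Averaging the logarithm of the norm on $E$ over a long time interval normalizes $e_b$ so that its growth rate $\alpha$ is positive. The last assertion follows from the computation on the diameter and continuity. ∎

### 2.4 Nonlinear amplification

Along orbits in $\mathcal K$, the deviation $d=z-b_\tau$ solves the linearized equation with an added term $N(b_\tau,d)$. Uniformly on $\mathcal K$, we have $N=O(|d|^2)$ and $\partial_dN=O(|d|)$.

**Lemma 4.** *For small $s_0>0$ there is a continuous map $\gamma_b(s)=se_b+O(s^2)$, defined for $b\in\mathcal K$ and $|s|\le s_0$, such that $\gamma_{b_\tau}(sg_b(\tau))$ solves the deviation equation. Suppose $d(0)=\sigma\xi$ with $\ell_b(\xi)\ne0$, and put $s(\tau)=\sigma\ell_b(\xi)g_b(\tau)$. Then*
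$$
\lim_{\tau_1\to\infty}\ \limsup_{\sigma\to0}\ \sup_{\tau\ge\tau_1,\ |s(\tau)|\le s_0}\frac{|d(\tau)-\gamma_{b_\tau}(s(\tau))|}{|s(\tau)|}=0.\tag{11}
$$

*Proof.* Write $g=g_b$. By (9), the propagator $\Phi(\tau,u)$ from $u$ to $\tau\ge u$ has norm at most $Cg(\tau)/g(u)$. Since $\min\alpha>0$, we also have $\int_{-\infty}^\tau g\le Cg(\tau)$. So if $|d|,|\hat d|\le M|s|g$ on $[\tau_1,\tau]$, where $\tau_1\ge-\infty$, then
$$
\Big|\int_{\tau_1}^\tau\Phi(\tau,u)\big(N(d)-N(\hat d)\big)du\Big|\le CM|s|\,g(\tau)^2\sup_{[\tau_1,\tau]}\frac{|d-\hat d|}{g}.\tag{12}
$$
Fix $M=2\max|e_b|+1$. For small $s_0$, (12) makes
$$
d(\tau)=sg(\tau)e_{b_\tau}+\int_{-\infty}^\tau\Phi(\tau,u)N(d(u))\,du,\qquad\tau\le0,
$$
a uniform contraction on the set $|d|\le M|s|g$. Define $\gamma_b(s)=d(0)$. The expansion follows from (12), continuity from the convergence of the iterates, and invariance from uniqueness.

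Let $\Delta(\tau)$ be the quotient in (11). Linearization on the fixed interval $[0,\tau_1]$, together with (9), gives
$$\limsup_{\sigma\to0}\Delta(\tau_1)\le Ce^{-\delta\tau_1}|\xi|/|\ell_b(\xi)|.$$
As long as $\Delta\le1$ and $|s(\tau)|\le s_0$, variation of constants and (12) give $\sup\Delta\le C\Delta(\tau_1)+\frac12\sup\Delta$. A continuity argument then gives $\sup\Delta\le2C\Delta(\tau_1)$, which proves (11). ∎

At the rest points, the solutions $b_\pm+\gamma_{b_\pm}(s)$ are collinear, because the contraction preserves the collinear subspace. They also have zero energy. Indeed, the scaled energy $rH/\mu$ is $O(e^{\sqrt2a_\pm\tau})$ as $\tau\to-\infty$, whereas $r\asymp e^{\pm\sqrt2\tau}$ and $a_+>1$.

For $s\ne0$, these solutions therefore lie on the unstable branches in Lemma 2. The symmetry $\mathbf y\mapsto-\mathbf y$ exchanges the two signs of $s$ and the escapers 1 and 3. Let $V_\pm>0$ be the escape speed at $|s|=s_0$.

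The vector $e_{b_\pm}$ has $X\ne0$, so it changes the asymmetry at first order. Taking $s_0$ small and using Lemma 1, we obtain compact neighbourhoods $\mathcal U_\pm$ of $b_\pm$ in $\mathcal K$ and a constant $c_1>0$ such that, for $b\in\mathcal U=\mathcal U_-\cup\mathcal U_+$,
$$
b+\gamma_b(\pm s_0)\in\mathcal E\ \text{ with escaper 1 or 3},\qquad
\mathcal A(b+\gamma_b(s))\ge c_1|s|\quad(|s|\le s_0).\tag{13}
$$

### 2.5 Proofs of the theorems

*Proof of Theorem 1.* For small $\varepsilon$, the reference orbit $b_\tau$ lies in $\mathcal K$. Regard $\xi$ as a vector of $\mathbb R^{12}$ that perturbs only the relative positions. The centre of mass is displaced by $O(\sigma)$ and stays at rest, so it plays no role. Put $Z=\ell_b(\xi)$, which is nondegenerate by Lemma 3. Put $L(\tau)=\ln g_b(\tau)$, and let $\ln\Lambda$ be the increase of $L$ over one revolution.

Each revolution consists of an arc in $\mathcal U_-$, a pericentre passage, an arc in $\mathcal U_+$ and an apocentre passage. The passages follow compact pieces of the two connecting orbits. So $L$ increases on each of them by at most a constant $C_1$, independent of $\varepsilon$.

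On each of the two arcs, $\ln r$ changes by $2\ln(1/\varepsilon)+O(1)$. Also $d\ln r/dL=v/\alpha$, which tends to $\pm1/a_\pm$ at $b_\pm$. The same decomposition applies with arbitrarily small neighbourhoods in place of $\mathcal U_\pm$. Hence $L$ increases on the two arcs by
$$
(2a_\pm+o(1))\ln(1/\varepsilon).\tag{14}
$$
Their sum gives $\ln\Lambda\sim\kappa\ln(1/\varepsilon)$.

For $Z\ne0$, define $\tau_\sigma$ by
$$
L(\tau_\sigma)=\ln(1/\sigma)+\ln(s_0/|Z|).\tag{15}
$$
By (11), the scaled state of the sample at $\tau_\sigma$ is within $o(1)$ of $b_{\tau_\sigma}+\gamma_{b_{\tau_\sigma}}(\pm s_0)$.

(a) The function $g_be^{-\lambda t}$ is $P$-periodic in $t$. The first assertion thus follows from (11) and $\gamma_b(s)=se_b+O(s^2)$.

Put $c_0=\frac12c_1s_0e^{-C_1}$. At some time when $L\in[L(\tau_\sigma)-C_1,L(\tau_\sigma)]$, the reference orbit is in $\mathcal U$. For small $\sigma$, (11) and (13) give $\mathcal A\ge c_0$ at that time. On the other hand, $\mathcal A<c_0$ while $|s(\tau)|$ is below a fixed constant. So $\mathcal A$ first reaches $c_0$ when $L=\ln(1/\sigma)+O(1)$, that is, when $t=T^*+O(1)$.

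(b) For $|s|\le s_0$, let $\Gamma_s$ have the initial scaled state $b+\gamma_b(s)$. Extend the definition by $\Gamma_{\Lambda s}(t)=\Gamma_s(t+P)$, which is consistent by Lemma 4. These solutions approach the reference orbit as $t\to-\infty$. So they have its negative energy and its nonzero angular momentum.

Choose an integer $m$ with $\Lambda^{-m}|\vartheta Z|\le s_0$. By (11), the state of the sample at time $(n-m)P$ converges to that of $\Gamma_{\vartheta Z}$ at time $-mP$. Continuous dependence gives the stated convergence.

As $t\to-\infty$, the deviation of $\Gamma_s$ is $se^{\lambda t}(h(t)+o(1))$. Hence the path determines $s$, and the limit law determines $\vartheta$. A shift of time that preserves the reference orbit is a multiple of $P$, and it multiplies $s$ by a power of $\Lambda$.

(c) The set $\mathcal U$ is compact and $\mathcal E$ is open. By (13), once $\sigma$ is below a threshold depending on $\xi$, the sample ejects Body 1 or 3 whenever $b_{\tau_\sigma}\in\mathcal U$.

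The values of $L$ for which this may fail form intervals of length at most $C_1$, two per revolution. They are separated by the long intervals (14). Thus every interval of length $C_1+2$ contains a unit interval of good values. The variable $\ln|Z|$ has a positive density which, up to translation, does not depend on $\varepsilon$. With (15), this proves the first bound in (3).

For fixed $\xi$, (15) also shows that the values of $\ln(1/\sigma)$ for which ejection fails have upper density at most $2C_1/\ln\Lambda$. Fubini's theorem and Fatou's lemma give the second bound.

(d) A disrupting $\Gamma_{\vartheta Z}$ has negative energy, so it lies in $\mathcal E$. Apply Lemma 1 to the convergent states in the proof of (b).

(e) The solution $\Gamma_s$ passes through $b_\tau+\gamma_{b_\tau}(s_0)$ when $L(\tau)=\ln(s_0/s)$. This value is uniformly distributed modulo $\ln\Lambda$. By (14), the points $b_\tau$ for $s$ and for $Ks$ both lie in any prescribed neighbourhood of $b_\pm$ with probability tending to $a_\pm/(a_-+a_+)$.

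As that neighbourhood shrinks, $r^{1/2}|V|\to V_\pm$ by Lemma 1, and $d\ln r/dL\to\pm1/a_\pm$. Replacing $s$ by $Ks$ lowers $L$ by $\ln K$. In the limit it therefore multiplies $r$ by $K^{\mp1/a_\pm}$ and $|V|$ by $K^{\pm1/(2a_\pm)}$. ∎

*Proof of Theorem 2.* Fix the energy and angular momentum, and reduce the symmetric problem by rotations. The return map near Euler's orbit is then analytic and area-preserving. Its linear part is the monodromy of the axial variation of $\mathbf y$, which satisfies
$$
\zeta''+\tfrac12v\zeta'+(w^2+\tfrac75)\zeta=0 .
$$
Since $|v|\le\sqrt2$, the vector $(\zeta',\zeta)$ rotates at rate at least $1/2$. The period in $\tau$ tends to infinity as $\varepsilon\to0$. So the rotation number, which is continuous in $\varepsilon$, also tends to infinity. It is therefore Diophantine for arbitrarily small $\varepsilon$.

Rüssmann [17] proved that an elliptic fixed point of an analytic area-preserving map with Diophantine rotation number is stable. For these $\varepsilon$, all sufficiently close symmetric solutions on the same level stay close to Euler's orbit for all time, modulo rotation. They are thus bounded and collision-free, and they lie in $\mathcal K$.

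Their revolutions split into the same four pieces. The durations and the increments of $L$ are as close as we like to those of Euler's orbit. The proofs of (c) and of the symmetry breaking in (a) used only this decomposition, (11) and (13). They apply here, with $L\asymp t$ in place of $L=\lambda t+O(1)$. ∎

*Proof of Theorem 3.* The reference orbit now runs along the diameter of $\mathcal C$, with
$$v=-\sqrt2\tanh(\tau/\sqrt2),\qquad r=\operatorname{sech}^2(\tau/\sqrt2).$$
It tends to $b_-$ as $t\to t_c$. The form $\ell_b$ involves only the $X$-equation, so $Z$ is a nonzero multiple of $Z_0$. By Levinson's theorem, $g_b\,r^{a_-}$ has a positive limit. Hence (15) gives
$$r(\tau_\sigma)\sim\text{const}\cdot(\sigma|Z_0|)^{1/a_-},\qquad t(\tau_\sigma)\to t_c .$$
By (11), the scaled state at $\tau_\sigma$ tends to $b_-+\gamma_{b_-}(s_0\operatorname{sgn}Z)$, which lies in $\mathcal E$. By Lemma 1, the sample disrupts for small $\sigma$, with speed $(V_-+o(1))\,r^{-1/2}$, where $r=r(\tau_\sigma)$.

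For fixed $t>t_c$, undoing the scaling in Lemma 1 gives
$$\mathbf r_k(t)=(t-t(\tau_\sigma))V+O(r\ln(1/r)).$$
This yields the stated limit. For $t<t_c$, convergence is ordinary continuous dependence. ∎

## 3 Concluding remarks

Self-excited symmetry breaking and disruption are provable properties of Newton's equations for three equal masses, and they persist as the noise tends to zero. For the orbits studied here, the average probability of disruption can be made arbitrarily close to one. The algebraic growth of the escaper's distance is exactly linear. The outcome remembers $\sigma$ because $\sigma$ fixes the size of the system at the moment when the symmetry breaks.

The results have limits. They do not cover the particular initial velocities of [1], and $\varepsilon_0$ is not explicit. They describe samples and their limit laws, not the standard deviations measured in [1]. The orbits in Theorem 1 have a positive Lyapunov exponent but are periodic. Theorem 2 covers every nearby symmetric orbit on the same level, regular or chaotic, but we do not prove that chaotic ones occur there. The speeds in Theorem 3 are unbounded, so that theorem concerns the Newtonian model only.

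It remains open whether $\Pi(\sigma)\to1$ for a fixed $\varepsilon>0$. This depends on the samples whose symmetry breaks during a pericentre or apocentre passage.
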